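# Record statistics of Lévy flight bridges: exact results for every Lévy index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the record statistics of a symmetric random walk bridge with a large number $N$ of steps, for every Lévy index $0<\mu\le2$. The distributions of the number and of the ages of the records were previously known only for two special jump distributions, both with $\mu=2$. We first prove that the limiting statistics depends on the jumps only through $\mu$, as conjectured by Godrèche, Majumdar and Schehr. We then show that the mean number of records grows as $A_B(\mu)\sqrt N$, with
$$A_B(\mu)=\sqrt{\frac2\mu}\;\frac{\Gamma(1/\mu-1/2)}{\Gamma(1/\mu)}\,\sin\frac{(2-\mu)\pi}{8},$$
and we compute the full limiting distribution of the record number. Its tail changes abruptly from $e^{-x^2}$ at $\mu=2$ to $e^{-x^2/4}$, up to an explicit prefactor, for all $\mu<2$. Finally, we obtain integral formulae for the laws of the ranked ages and for the probability that the last record is the longest lasting one.

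## 1. Introduction

An entry of a time series is a record when it is larger than all earlier entries. Random walks are among the few strongly correlated series whose records can be studied exactly (see the review [1]). For a free walk of $N$ steps with continuous symmetric jumps, Majumdar and Ziff [2] showed that the number $M$ of records and their ages have a law that does not depend on the jump distribution. In particular $\langle M\rangle\approx2\sqrt{N/\pi}$, and $M/\sqrt N$ has the limiting density $e^{-x^2/4}/\sqrt\pi$.

This property is lost for a bridge, i.e., a walk conditioned to be back at the origin at step $N$. Godrèche, Majumdar and Schehr [3] solved the bridge for $\pm1$ jumps and for two-sided exponential jumps. In the second case they found the limiting density $2xe^{-x^2}$ for $M/\sqrt N$, and they computed two constants characterising the longest age. They conjectured that these results hold for all continuous jumps of finite variance and, more generally, that only the Lévy index $\mu$ matters at large $N$.

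For $\mu<2$ much less was known. A scaling argument gave $\langle M\rangle\approx A_B(\mu)\sqrt N$, where $A_B(\mu)$ is a double integral over a constrained propagator that was evaluated only at $\mu=2$. The range $0<\mu<2$ is stated as an open problem in section 4 of [1]. The mean maximum of a bridge has since been obtained for all $\mu$ [4], but for $\mu<2$ the maximum does not determine the record number. To our knowledge the problem has remained open, and this paper solves it.

We rely on two bodies of earlier work. The passage to the continuum combines the invariance principle of Chaumont and Doney for free walks [5] with the usual absolute continuity argument for bridges [6]. The explicit computations use the Wiener–Hopf factor of the stable process [7], and especially its phase along the branch cut, which was exploited for other purposes in [8–10].

Section 2 states the results and section 3 establishes the scaling limit. Section 4 treats the number of records and section 5 their ages. Section 6 lists some remaining questions.

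## 2. Summary of the main results

Let $X_0=0$ and $X_i=X_{i-1}+\eta_i$, where the jumps are i.i.d. with a symmetric density $\phi$ and Fourier transform $\hat\phi$. Let $p_n$ be the density of $X_n$. We make two assumptions:

- $1-\hat\phi(q)$ is regularly varying at $q=0$ with index $\mu\in(0,2]$. This includes $\hat\phi(q)=1-|l_\mu q|^\mu+o(|q|^\mu)$.
- $p_n$ is bounded for some $n$.

The bridge has $X_0=X_N=0$ and joint density $\prod_{i=1}^N\phi(X_i-X_{i-1})/p_N(0)$. The starting point counts as a record. The ages $\ell_1,\dots,\ell_{M-1}$ are the intervals between successive records, and $\ell_M=N-\sum_{k<M}\ell_k$ is the age of the last one. We rank all $M$ ages as $\ell_{\max,N}=\ell^{(1)}_N\ge\ell^{(2)}_N\ge\cdots$, and denote by $Q_N$ the probability that $\ell_M$ exceeds the other ages.

Throughout, $\approx$ means that the ratio tends to one. We set $a=1/\mu$, $\alpha=\pi\mu/2$ and
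$$K(w)=\exp\left(\frac1\pi\int_0^\infty\frac{\ln(1+wu^\mu)}{1+u^2}\,du\right),\qquad \Delta(w)=1+2w\cos\alpha+w^2 .\tag{1}$$

**Universality.** As $N\to\infty$,
$$\left(\frac M{\sqrt N},\frac{\ell_M}N,\frac{\ell_N^{(1)}}N,\frac{\ell^{(2)}_N}N,\dots\right)\longrightarrow(\mathcal M,R_*,R_1,R_2,\dots)\tag{2}$$
in finite-dimensional distributions, and all positive moments converge. The limit law depends only on $\mu$. Moreover $Q_N\to Q(\mu)={\rm Prob}(\mathcal E)$, where $\mathcal E=\{R_*=R_1\}$.

For $\mu=2$, this proves that the values $Q=0.6543037\ldots$ and $\langle R_1\rangle=0.6380640\ldots$ found in [3] for exponential jumps hold for the whole class.

**Mean number of records.** One has $\langle M\rangle\approx A_B(\mu)\sqrt N$, with
$$A_B(\mu)=\sqrt{\frac2\mu}\;\frac{\Gamma(1/\mu-1/2)}{\Gamma(1/\mu)}\,\sin\frac{(2-\mu)\pi}{8}.\tag{3}$$
At $\mu=2$ the formula is read as a limit. The amplitude is strictly decreasing in $\mu$, and is always below the free value $2/\sqrt\pi$. Some special values are:

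| $\mu$ | $0^+$ | $2/3$ | $1$ | $2$ |
|---|---|---|---|---|
| $A_B(\mu)$ | $1$ | $\sqrt{3/\pi}$ | $\sqrt{2\pi}\,\sin(\pi/8)$ | $\sqrt\pi/2$ |

**Distribution of the number of records.** For $0<\mu<2$ and $x>0$,
$${\rm Prob}(\mathcal M>x)=\frac{\sin\alpha}{\Gamma(a)}\int_0^\infty\frac{w^a}{\Delta(w)}\,\mathcal P\big(xK(w)\big)\,dw,\tag{4}$$
$$\mathcal P(c)=\frac{2^{1/2-a}}{\sqrt\pi}\,e^{-c^2/8}\,D_{2a-1}\!\left(\frac c{\sqrt2}\right),\tag{5}$$
where $D_\nu$ is the parabolic cylinder function. In the Cauchy case $\mu=1$, this kernel is simply $\mathcal P(c)=c\,e^{-c^2/4}/(2\sqrt\pi)$. As $x\to\infty$,
$${\rm Prob}(\mathcal M>x)\approx\frac{e^{-x^2/4}}{\sqrt\pi}\times\begin{cases}8a\sin\alpha\,(\cos\alpha)^{1+a}\,x^{-3}, & 0<\mu<1,\\[4pt] \dfrac{\pi^2}{2}\,x^{-3}(\ln x)^{-2}, & \mu=1,\\[8pt] \dfrac{2^{1-2a}\mu\,\Gamma(1+\mu)\sin\alpha\,(2\sin\pi a)^{1+\mu}}{\Gamma(a)}\,x^{2a-3-2\mu}, & 1<\mu<2.\end{cases}\tag{6}$$
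For $\mu=2$, in contrast, ${\rm Prob}(\mathcal M>x)=e^{-x^2}$.

**Ages of the records.** Define $\kappa$ and $U$ by
$$\kappa(s,y)=\sqrt s\,K(y^\mu/s),\qquad\int_0^\infty e^{-st}\,U(t,q)\,dt=\frac1{\kappa(s,iq)} .\tag{7}$$
A direct expression for $U$ is given in section 5.1. For $s>0$, put
$$W=e^{-s}U(1,q)+(s+|q|^\mu)\int_0^1e^{-st}U(t,q)\,dt,\qquad \Xi=\frac{e^{-s}U(1,q)}W,\qquad\Upsilon=1-\frac{\kappa(s,-iq)}W.\tag{8}$$
Then, for all $0<\mu\le2$ and $k\geq1$,
$$\Phi_k(s):=\int_1^\infty e^{-st}\,t^{-a}\,{\rm Prob}(R_k>1/t)\,dt=\frac1{2\Gamma(1+a)}\int_{-\infty}^\infty\frac{\Xi\,\Upsilon^{k-1}}{s+|q|^\mu}\,dq,\tag{9}$$
$$\Psi(s):=\big\langle R_1^{a-1}e^{-s/R_1};\,\mathcal E\big\rangle=\frac1{2\Gamma(1+a)}\int_{-\infty}^\infty\Xi\,dq .\tag{10}$$
Equation (9) determines the law of each ranked age. For any integer $m>a-1$ (one may take $m=0$ if $\mu>1$),
$$Q(\mu)=\int_0^\infty\frac{s^{m-a}\,(-\partial_s)^m\Psi(s)}{\Gamma(m+1-a)}\,ds,\qquad\langle R_k\rangle=\int_0^\infty\frac{s^{m+1-a}\,(-\partial_s)^m\Phi_k(s)}{\Gamma(m+2-a)}\,ds.\tag{11}$$

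## 3. Scaling limit of the record process

### 3.1. The stable process and its bridge

Let $Y_t$ be the Lévy process with $\langle e^{iqY_t}\rangle=e^{-t|q|^\mu}$. Its density $G_t$ satisfies $G_t(0)=\Gamma(1+a)\,t^{-a}/\pi$. We recall some standard facts [11, chapter VI].

Let $\overline Y$ be the running maximum and $L_t$ the local time of $\overline Y-Y$ at zero, which is the continuum analogue of the record number. Set $\tau_x=\inf\{t:L_t>x\}$ and $H_x=Y_{\tau_x}$. With the usual normalisation of $L$, one has [7, 8]
$$\langle e^{-s\tau_x-yH_x}\rangle=e^{-x\kappa(s,y)},\tag{12}$$
with $\kappa$ as in (7). The ages are the lengths of the excursions of $\overline Y-Y$, i.e., the jumps of $\tau$.

The law $\mathrm P_t$ of the stable bridge of duration $t$, restricted to $[0,u]$ with $u<t$, has density $G_{t-u}(Y_u)/G_t(0)$ with respect to the free law. This density is a martingale in $u$. Optional stopping, followed by $u\uparrow t$, gives for every stopping time $\sigma$
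$$G_t(0)\,\mathrm P_t(\sigma<t)=\big\langle G_{t-\sigma}(Y_\sigma);\,\sigma<t\big\rangle .\tag{13}$$

The stable bridge reaches its maximum at a unique time, which is uniformly distributed [12]. After this time $L$ is constant. Under $\mathrm P_1$, we define $\mathcal M$ as the final value of $L$ and $R_*$ as the length of the last excursion. We define $R_1\ge R_2\ge\cdots$ as the ranked lengths of all the excursions. Under $\mathrm P_t$, self-similarity multiplies $\mathcal M$ by $\sqrt t$ and the lengths by $t$.

### 3.2. Convergence of the number and of the ages

Choose $b_N$ such that $N[1-\hat\phi(1/b_N)]\to1$. Under our assumptions the local limit theorem [13, chapter 4] gives $b_Np_N(b_Nx)\to G_1(x)$, uniformly in $x$.

For the free walk, theorems 1 and 2 of [5] give two convergences in the Skorokhod topology:

- The process $X_{[Nt]}/b_N$ and the number of records up to step $[Nt]$, divided by $c_N$, converge jointly to $(Y,L)$.
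- The time of record number $[c_Nx]$, divided by $N$, converges to $\tau_x$.

Here $c_N=\exp\big(\sum_{k\ge1} e^{-k/N}{\rm Prob}(X_k>0)/k\big)=(1-e^{-1/N})^{-1/2}\approx\sqrt N$. The two convergences hold jointly, because the record times are the inverse of the record number.

Let $\mathcal D_N$ be the list formed by $M/\sqrt N$, $\ell_M/N$, and the other ages, ranked and divided by $N$. Fix $u\in(0,1)$ and $n=[uN]$. Let $\mathcal D_N^u$ be the same list when the records after step $n$ are ignored. Its continuum version $\mathcal D^u$ consists of $L_u$, of $1-g_u$, and of the ranked lengths of the excursions completed before $u$. Here $g_u$ is the starting time of the excursion in progress at time $u$.

Almost surely $\tau$ jumps across the level $u$, and Skorokhod convergence implies convergence of the jumps. For the free walk, therefore, $(X_n/b_N,\mathcal D^u_N)\to(Y_u,\mathcal D^u)$ in law.

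For the bridge, the first $n$ steps carry the extra weight $p_{N-n}(X_n)/p_N(0)$. This weight differs, by a uniform $o(1)$, from the bounded continuous function $G_{1-u}(X_n/b_N)/G_1(0)$. Hence $\mathcal D_N^u$ for the bridge converges to $\mathcal D^u$ under $\mathrm P_1$.

The jumps of the bridge are exchangeable, and $X_0,\dots,X_{N-1}$ are almost surely distinct. By cyclic invariance the time of the maximum, which is the last record, is uniform on $\{0,\dots,N-1\}$. Thus
$${\rm Prob}(\mathcal D_N\ne\mathcal D_N^u)\le1-u .$$
The same bound holds for the stable bridge. Letting $u\to1$ proves (2).

For the free process, $g_u$ has a continuous law and is independent of the completed lengths divided by $g_u$ [14]. So $1-g_u$ is almost surely different from the longest completed length. This absence of ties passes to $\mathrm P_1$ by absolute continuity, and yields $Q_N\to{\rm Prob}(\mathcal E)$.

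It remains to control the moments of $M$. Cut the bridge in two halves. Then $M$ is at most the sum of the record numbers of the two halves, each counted from its own starting point. By exchangeability and the local limit theorem, the law of each half is bounded by a constant times the free law. For a free walk the first record time after $0$ has generating function $1-\sqrt{1-z}$ [2]. The probability of more than $j$ records in $N$ steps is therefore at most $z^{-N}(1-\sqrt{1-z})^j$. Taking $z=1-1/N$ gives the bound $Ce^{-j/\sqrt N}$. All moments of $M/\sqrt N$ are thus bounded uniformly in $N$, and so they converge.

## 4. Statistics of the record number

In this section $\mu<2$, except where stated otherwise.

### 4.1. Properties of the function $K$

The function $K$ is analytic and has no zeros in $|\arg w|<\pi$. It extends continuously to each side of the cut, since the logarithmic singularity in (1) is uniformly integrable. The substitution $u\to1/u$ gives
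$$K(w)=w^{1/2}K(1/w).\tag{14}$$
For $w>0$, $K$ is increasing and $K(w)\ge\max(1,\sqrt w)$. On the cut, the logarithm in (1) has imaginary part $\pi$ when $u>v^{-a}$, so that (compare [8, 10])
$$\arg K(-v+i0)=\arctan(v^a),\qquad v>0.\tag{15}$$

The only zero of $\Delta$ in the upper half-plane is $w_0=e^{i(\pi-\alpha)}$. At this point,
$$K(w_0)=\sqrt{2\mu}\;e^{i\vartheta},\qquad\vartheta=\frac{(2-\mu)\pi}8.\tag{16}$$
The phase follows from (14), because $1/w_0=\overline{w_0}$. It is the phase shift of the stable process on a half-line [9].

To find the modulus, note that $\ln|(1-\zeta^\mu)/(1-\zeta)|$ is harmonic for ${\rm Re}\,\zeta>0$, continuous up to the boundary and of logarithmic growth. Its value at $\zeta=1$ is $\ln\mu$. Poisson's formula then gives
$$\ln|K(w_0)|^2=\frac1\pi\int_{-\infty}^\infty\frac{\ln|1-(iu)^\mu|}{1+u^2}\,du=\ln\mu+\frac1\pi\int_{-\infty}^\infty\frac{\ln|1-iu|}{1+u^2}\,du=\ln(2\mu).$$

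We also need an expansion at infinity. From now on, let $n$ be the largest integer strictly below $a$, so that $\int_0^\infty u^{n\mu}(1+u^2)^{-1}du<\infty$. If $n\ge1$, the function $\ln(1+\zeta)$ differs from its Taylor polynomial of degree $n-1$ by at most
$$C|\zeta|^n+\big|\ln|1-|\zeta||\big|\,\mathbf 1_{1/2<|\zeta|<2}.$$
Insert $\zeta=vu^\mu$ in (1) and let $v\to0$. The second term contributes $O(|v|^a)$. Hence $\ln K(v)$ is a real polynomial plus $O(|v|^n)$, uniformly in $|\arg v|\le\pi$. For $n=0$ this is trivially true. Using (14), we find as $|w|\to\infty$
$$\frac{w^a}{K(w)^r\Delta(w)}=w^{a-2-r/2}\Big[\sum_{0\le j<n}c_j(r)\,w^{-j}+O(|w|^{-n})\Big].\tag{17}$$
The $c_j$ are real polynomials in $r$. The error is uniform in $\arg w$ and locally uniform in $r$.

### 4.2. Distribution of the number of records

Apply (13) with $\sigma=\tau_x$, where $x>0$, and take the Laplace transform in $t$:
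$$\int_0^\infty e^{-st}\,G_t(0)\,{\rm Prob}(\sqrt t\,\mathcal M>x)\,dt=\big\langle e^{-s\tau_x}\,\tilde G_s(H_x)\big\rangle,\qquad \tilde G_s(h)=\int_0^\infty e^{-st}G_t(h)\,dt.\tag{18}$$
For $h>0$, the resolvent $\tilde G_s$ is the Linnik density up to a factor, and is a mixture of exponentials. Indeed, rotating the contour to $q=iy$ and setting $y^\mu=sw$ gives
$$\tilde G_s(h)=\frac1\pi\,{\rm Re}\int_0^\infty\frac{e^{iqh}\,dq}{s+q^\mu}=\frac{a\sin\alpha}\pi\,s^{a-1}\int_0^\infty\frac{w^a}{\Delta(w)}\,e^{-h(sw)^a}\,dw .$$
The weight is positive and $H_x>0$, so we can average under the integral using (12). This yields
$$\int_0^\infty e^{-st}\,t^{-a}\,{\rm Prob}(\mathcal M>x/\sqrt t)\,dt=\frac{\sin\alpha}{\Gamma(a)}\int_0^\infty\frac{w^a}{\Delta(w)}\,s^{a-1}e^{-x\sqrt s\,K(w)}\,dw.\tag{19}$$

The function $s^{a-1}e^{-c\sqrt s}$ is the Laplace transform of $t^{-a}\mathcal P(c/\sqrt t)$ [15, section 5.6]. The usual asymptotics of $D_\nu$ gives
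$$\mathcal P(c)\approx\pi^{-1/2}(c/2)^{2a-1}e^{-c^2/4},\qquad c\to\infty.\tag{20}$$
Together with $K(w)\ge\max(1,\sqrt w)$, this justifies exchanging the integrals over $t$ and $w$. By uniqueness of the Laplace transform, (4) holds for almost all $x$. One side is monotone and the other is continuous, so it holds for all $x>0$.

For $\mu=2$ one has $H_x=x$ and $\tilde G_s(h)=e^{-\sqrt s h}/(2\sqrt s)$. The right hand side of (18) is then $e^{-2x\sqrt s}/(2\sqrt s)$, which gives ${\rm Prob}(\mathcal M>x)=e^{-x^2}$.

We now derive the tail. Since $K\ge1$, (20) can be inserted in (4) uniformly in $w$. Since $K$ is increasing, the integral is dominated by $w\to0$, and
$${\rm Prob}(\mathcal M>x)\approx\frac{\sin\alpha}{\Gamma(a)\sqrt\pi}\Big(\frac x2\Big)^{2a-1}e^{-x^2/4}\int_0^1w^a\,e^{-x^2[K(w)^2-1]/4}\,dw .$$
From (1), after the substitution $u\to uw^{-a}$ when $\mu>1$, one finds as $w\to0$
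$$K(w)-1\approx\frac w{2\cos\alpha}\quad(\mu<1),\qquad\frac{w\ln(1/w)}\pi\quad(\mu=1),\qquad\frac{w^a}{\sin\pi a}\quad(\mu>1).$$
By Laplace's method the last integral is equivalent, respectively, to
$$\Gamma(1+a)\Big(\frac{4\cos\alpha}{x^2}\Big)^{1+a},\qquad\frac{\pi^2}{x^4(\ln x)^2},\qquad\mu\,\Gamma(1+\mu)\Big(\frac{2\sin\pi a}{x^2}\Big)^{1+\mu}.$$
This proves (6).

### 4.3. Mean number of records

Set $s=1$ in (19), multiply by $rx^{r-1}$ and integrate over $x$. All terms are positive, and for $r>\max(0,2a-2)$ we get
$$\langle\mathcal M^r\rangle=\frac{\Gamma(1+r)\sin\alpha}{\Gamma(a)\,\Gamma(1+r/2-a)}\,J(r),\qquad J(r)=\int_0^\infty\frac{w^a\,dw}{K(w)^r\Delta(w)}.\tag{21}$$

When $\mu\le2/3$ the integral diverges at $r=1$, so we continue it analytically. Put $e_j(r)=a-1-r/2-j$. By (17), for any $\Lambda>1$,
$$J(r)=\int_0^\Lambda\frac{w^a\,dw}{K(w)^r\Delta(w)}-\sum_{j<n}c_j(r)\frac{\Lambda^{e_j(r)}}{e_j(r)}+\rho_\Lambda(r).\tag{22}$$
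Because $n\ge a-1$, the remainder $\rho_\Lambda$ is analytic for ${\rm Re}\,r>0$, and $\rho_\Lambda(1)\to0$ as $\Lambda\to\infty$. The moments $\langle\mathcal M^r\rangle$ are also analytic for ${\rm Re}\,r>0$, so (21) extends to this half-plane. The reflection formula for $\Gamma$ then gives
$$A_B(\mu)=\langle\mathcal M\rangle=\frac{\sin\alpha\;\Gamma(a-1/2)}{\pi\,\Gamma(a)}\,J_*,\qquad J_*=\lim_{r\to1}\,\sin\big[\pi(a-r/2)\big]\,J(r).\tag{23}$$

To evaluate $J_*$, we choose a function whose numerator cancels the phase (15):
$$\mathcal F(w)=\frac{e^{-i\pi a}w^a-i}{K(w)\,\Delta(w)},\qquad0\le\arg w\le\pi.\tag{24}$$
We integrate it around the upper half-disc of radius $\Lambda$ and take the real part. There are three contributions.

- On the negative axis, $w=-v$, the numerator is $-i(1+iv^a)$. By (15), $\mathcal F$ is purely imaginary there, so this part contributes nothing.
- The positive axis contributes $\cos(\pi a)\int_0^\Lambda w^a\,dw/(K\Delta)$.
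- On the arc, the term $-i$ and the error in (17) contribute $o(1)$. Write $e_j=e_j(1)=a-3/2-j$. If $e_j\ne0$, the $j$-th term of (17) gives $c_j(1)\,e^{-i\pi a}\Lambda^{e_j}(e^{i\pi e_j}-1)/e_j$. Since $e^{i\pi(e_j-a)}$ is purely imaginary, its real part is $-\cos(\pi a)\,c_j(1)\Lambda^{e_j}/e_j$.

If no $e_j$ vanishes, (22) shows that the total tends to $\cos(\pi a)J(1)=-J_*$.

If $e_j=0$ for some $j$, then $\cos\pi a=0$ and only that term survives. It contributes ${\rm Re}[i\pi e^{-i\pi a}c_j(1)]=\pi\sin(\pi a)\,c_j(1)$. The pole of (22) at $r=1$ shows that this is again $-J_*$.

The only pole inside the contour is $w_0$. There $e^{-i\pi a}w_0^a=e^{-i\alpha a}=-i$ and $\Delta'(w_0)=2i\sin\alpha$, so the residue is $-1/[K(w_0)\sin\alpha]$. With (16),
$$J_*={\rm Re}\,\frac{2\pi i}{K(w_0)\sin\alpha}=\frac{2\pi\sin\vartheta}{\sqrt{2\mu}\,\sin\alpha}.$$
Inserting this in (23) proves (3) for $\mu<2$. As $\mu\to2$, (3) tends to $\sqrt\pi/2$, which is the mean of the density $2xe^{-x^2}$. As $\mu\to0$, Stirling's formula gives $A_B\to1$.

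Finally we prove monotonicity. Let $b=a-1/2$, so that $\vartheta=\pi b/(4a)$. With $\psi$ the digamma function,
$$\frac{d\ln A_B}{da}=\frac1{2a}+\psi(a+\tfrac12)-\psi(a)-\frac1b+\frac\pi{8a^2}\cot\vartheta .$$
The function $(1/\vartheta-\cot\vartheta)/\vartheta$ increases on $(0,\pi/4]$. The last term is therefore at least $1/b-1/a-(4-\pi)b/(8a^3)$. Using $\tanh y\ge y-y^2$, we also have
$$\psi(a+\tfrac12)-\psi(a)-\frac1{2a}=\frac12\int_0^\infty e^{-at}\tanh(t/4)\,dt\ge\frac b{8a^3}.$$
Hence $d\ln A_B/da\ge(\pi-3)b/(8a^3)>0$, and $A_B$ is strictly decreasing in $\mu=1/a$.

## 5. Statistics of the ages of the records

In this section $0<\mu\le2$.

### 5.1. The constrained propagator

Let $\mathbf n$ be the Itô measure of the excursions $\epsilon$ of $\overline Y-Y$, and $\zeta$ their length. The function $U$ of (7) is $U(t,q)=\mathbf n(e^{-iq\epsilon_t};\,\zeta>t)$. It is the Fourier transform of the entrance law, for which integral representations are given in [10]. By scaling,
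$$U(t,q)=\frac{\chi(qt^a)}{\sqrt{\pi t}},$$
where $\chi$ is the Fourier transform of a probability distribution.

Let $\omega(q)=\langle e^{-iq|Y_1|}\rangle$. Fristedt's formula [11] gives $\partial_s\ln\kappa(s,iq)=\frac12\int_0^\infty e^{-st}\omega(qt^a)\,dt$. Differentiating (7) in $s$ and inverting the Laplace transform, we obtain
$$\chi(q)=\int_0^1\omega(qv^a)\,\chi\big(q(1-v)^a\big)\,\frac{dv}{2\sqrt{1-v}}.\tag{25}$$
Iteration gives $\chi(q)=\langle\prod_j\omega(qV_j^a)\rangle$. Here the $V_j$ are obtained by repeatedly breaking off, from what remains of a unit stick, an independent fraction with density $1/(2\sqrt{1-v})$. This is a form of the stick-breaking representation of [16].

We need $\chi$ to be integrable. The density of $|Y_1|$ is bounded and decreasing, so $|\omega(q)|\le\min(1,C/|q|)$. Let $\beta=\mu/4$ and suppose that $\chi(q)=O(|q|^{-\gamma})$ for some $\gamma\ge0$. We split the integral (25) at $v=1/2$.

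- For $v<1/2$, use $|\omega(qv^a)|\le C|q|^{-\beta}v^{-1/4}$. This part is $O(|q|^{-\gamma-\beta})$.
- For $v>1/2$, use $|\omega(qv^a)|\le C/|q|$ and $|\chi(q(1-v)^a)|\le C|q|^{-\gamma'}(1-v)^{-1/4}$, where $\gamma'=\min(\gamma,\beta)$. This part is $O(|q|^{-1-\gamma'})$.

Starting from $\gamma=0$, finitely many repetitions give $\chi(q)=O(|q|^{-1-\beta})$.

### 5.2. Distribution of the ranked ages

For the free process, let $\sigma_k$ be the $k$-th time at which the age of the current record reaches $1$, and write $\sigma=\sigma_1$. Such stopping times have been studied for Parisian options and for drawdown durations [17, 18]. Here we need the joint law of the time and the position.

Set $Z=\langle\int_0^\sigma e^{-st+iqY_t}\,dL_t\rangle$, and note that $|Z|\le1/\sqrt s$. Summing over the starting times of the excursions, by the compensation formula, gives
$$\Big\langle\int_0^\sigma e^{-st+iqY_t}dt\Big\rangle=Z\int_0^1e^{-st}U(t,q)\,dt,\qquad\big\langle e^{-s\sigma+iqY_\sigma}\big\rangle=Z\,e^{-s}U(1,q).\tag{26}$$
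By the strong Markov property at $\sigma$,
$$(s+|q|^\mu)\Big\langle\int_0^\sigma e^{-st+iqY_t}dt\Big\rangle=1-\big\langle e^{-s\sigma+iqY_\sigma}\big\rangle .$$
These three relations give $ZW=1$. Hence $\langle e^{-s\sigma+iqY_\sigma}\rangle=\Xi(s,q)$ and $|\Xi|\le|\chi(q)|/\sqrt{\pi s}$. In particular, $\Xi$ is integrable in $q$.

Let $d$ be the end of the first excursion longer than $1$. At that time $Y$ is at its maximum and the record process starts afresh. By (12), $\langle\int_0^\infty e^{-st+iqY_t}dL_t\rangle=1/\kappa(s,-iq)$. Splitting this integral at $d$ gives
$$\frac1{\kappa(s,-iq)}=Z+\frac{\langle e^{-sd+iqY_d}\rangle}{\kappa(s,-iq)} .$$
Thus $\langle e^{-sd+iqY_d}\rangle=\Upsilon$, and by renewal $\langle e^{-s\sigma_k+iqY_{\sigma_k}}\rangle=\Xi\,\Upsilon^{k-1}$.

For a bridge of duration $t$, the event $\sigma_k<t$ is the event $tR_k>1$. We apply (13), take the Laplace transform, and write $G$ as a Fourier integral:
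$$\int_0^\infty e^{-st}G_t(0)\,{\rm Prob}(R_k>1/t)\,dt=\int_{-\infty}^\infty\frac{dq}{2\pi}\,\frac{\Xi\,\Upsilon^{k-1}}{s+|q|^\mu}.$$
The exchange of integrals is allowed because $\Xi$ is integrable and $|\Upsilon|\le1$. This is (9).

### 5.3. Probability that the last record is the longest lasting

Let $f\ge0$ be continuous with compact support in $(0,\infty)$, and let $\ell(t)$ be the age of the current record. Put $F_t=f(\ell(t))$ if no earlier excursion is longer than $\ell(t)$, and $F_t=0$ otherwise. The compensation formula, used as in (26) with threshold $x$ in place of $1$, gives after rescaling
$$\int_0^\infty e^{-st}\big\langle F_t\,e^{iqY_t}\big\rangle\,dt=\int_0^\infty f(x)\,\Xi(sx,qx^a)\,dx .$$

For $0<\delta<t$, the mean of $F_{t-\delta}$ under $\mathrm P_t$ equals $\langle F_{t-\delta}\,G_\delta(Y_{t-\delta})\rangle/G_t(0)$. As $\delta\to0$ it tends to $\langle f(tR_1);\mathcal E\rangle$, because there are no ties (section 3.2). It is bounded, and it vanishes for small $t$. We multiply by $e^{-st}G_t(0)$, integrate over $t$, and write $G_\delta$ as a Fourier integral. Dominated convergence on both sides then yields
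$$\frac{\Gamma(1+a)}\pi\int_0^\infty e^{-st}\,t^{-a}\,\langle f(tR_1);\mathcal E\rangle\,dt=\int_0^\infty dx\,f(x)\,x^{-a}\int_{-\infty}^\infty\frac{dq}{2\pi}\,\Xi(sx,q).$$
On the left we substitute $x=tR_1$. Since $f$ is arbitrary and both resulting kernels are continuous in $x$, (10) follows.

To obtain (11), differentiate the definitions of $\Psi$ and $\Phi_k$ $m$ times. Then integrate over $s$, using $\int_0^\infty s^{\lambda-1}e^{-st}ds=\Gamma(\lambda)t^{-\lambda}$ and $\langle R_k\rangle=\int_1^\infty t^{-2}\,{\rm Prob}(R_k>1/t)\,dt$.

As a check, take $\mu=2$. Then $\chi(q)=\int_0^\infty\frac h2e^{-h^2/4-iqh}\,dh$ and $W=\sqrt s\,F(s)-iq$, with $F(s)={\rm erf}\sqrt s+e^{-s}/\sqrt{\pi s}$. Equations (10) and (11) reduce to
$$Q(2)=\frac2{\sqrt\pi}\int_0^\infty\frac{e^{-s}}{\sqrt s}\Big[1-\sqrt{\pi s}\,F(s)\,e^{sF(s)^2}\,{\rm erfc}\big(\sqrt s\,F(s)\big)\Big]ds,$$
which is the expression obtained in [3] for exponential jumps.

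## 6. Conclusion

The large $N$ record statistics of a symmetric bridge is that of the stable bridge with the same index. It is governed by the single function $K$. The mean record number has the closed form (3), the full distribution is given by (4), and the ages are described by (9)–(11).

The Gaussian rate in (6) is that of the free walk for every $\mu<2$. A natural interpretation is that a Lévy flight can set many records and then return to the origin by one large jump, at only an algebraic cost. A Brownian path cannot do so.

Some questions remain. The constants $Q(\mu)$ and $\langle R_k\rangle$ are given here as multiple integrals, which we have not evaluated numerically. We do not know whether they can be simplified further, or whether they are monotonic in $\mu$. It would also be interesting to extend (3) to asymmetric jumps.
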